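# A short proof of the classification of positive energy representations of bicoloured torus loop groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shah classified the irreducible positive energy representations of centrally extended bicoloured torus loop groups. We deduce the whole classification from one identity for the matrix coefficients of a lowest-energy vector, and we prove that identity by comparing two Fourier series. No Stone–von Neumann theorem, Mackey criterion or Lie algebra representation is used. The same argument shows that continuity of the representation need not be assumed.

## 1. Previous results and what is new

The classification for ordinary torus loop groups is due to G. Segal [GS]; see also [PS, §9.5]. The bicoloured case, Theorem 1 below, is the main theorem of Shah's thesis [Sh, Theorem 3.4.11]. I know of no other proof of it in the literature. Shah's proof first classifies the representations of a Heisenberg group, then those of a normal subgroup containing it, and then those of the full group. It needs:

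1. the infinite-dimensional Stone–von Neumann theorem for positive energy representations, quoted without proof from [PS, Proposition 9.5.10];
2. the irreducibility of the Fock representation;
3. the existence of irreducible subrepresentations for the semidirect product with the rotations;
4. the theorem that these remain irreducible when the rotations are dropped;
5. Mackey's irreducibility criterion and a form of Frobenius reciprocity.

Freed, Moore and Segal [FMS, Proposition A.5] give a related classification by central characters for polarized generalized Heisenberg groups. It too builds on the Stone–von Neumann theorem.

**What is new** is a proof that uses none of 1–5. They are all replaced by Lemma 2, which computes a vacuum matrix coefficient on the *whole* group with an *arbitrary commuting operator* $A$ inserted. The case $A=1$ shows that the list of representations is complete and decides which of them are isomorphic. General $A$ gives irreducibility. Section 4, which is not needed for Theorem 1, removes the hypotheses of continuity, irreducibility, periodicity and finite energy multiplicities.

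**Borrowed ideas.** That positive energy forces a Gaussian vacuum functional goes back to I. E. Segal [IS] and Weinless [We]. Applying positivity to a function and its conjugate, evaluated on differences $v_t-v$, is their technique (see [BSZ, Chapter 1]); periodicity lets us use Fourier series instead of complex analysis. Controlling commutants through ground states is also a classical idea, developed for groups by Neeb and Russo [NR]. Recovering a cyclic representation from one matrix coefficient is the Gelfand–Naimark–Segal argument. None of these results is assumed below.

Apart from elementary Hilbert space theory and Fourier series, the proof of Theorem 1 uses two textbook facts.

- A continuous unitary representation of a compact abelian group is the orthogonal sum of its joint eigenspaces.
- The exponential vectors $\mathbf e(u)=\sum_j u^j/j!$, $u\in V$, span a dense subspace of the symmetric Fock space of a pre-Hilbert space $V$, and $\langle \mathbf e(u),\mathbf e(v)\rangle=e^{\langle u,v\rangle}$ [Pa, Chapter II].

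Hermitian products are linear in the first variable.

## 2. The setting and the theorem

This section restates the definitions of [Sh] in convenient coordinates.

### The group

Let $\Lambda_\circ\supseteq\Gamma\subseteq\Lambda_\bullet$ be even positive definite lattices of the same rank. We view them inside $\mathfrak h=\Gamma\otimes\mathbb R$, with inner product $x\cdot y$. Put
$$H=\mathfrak h/\Gamma,\quad T_\circ=\mathfrak h/\Lambda_\circ,\quad T_\bullet=\mathfrak h/\Lambda_\bullet,\quad F=(\Lambda_\circ\cap\Lambda_\bullet)/\Gamma,\quad M=\Lambda_\circ+\Lambda_\bullet\subseteq\Gamma^\vee .$$
Shah writes $\Lambda_\circ-\Lambda_\bullet$ for $M$. The characters of $H$ are $x\mapsto e^{2\pi i\,l\cdot x}$ with $l\in\Gamma^\vee$.

A *bicoloured loop* consists of smooth paths $\gamma_\bullet\colon[0,\frac12]\to T_\bullet$ and $\gamma_\circ\colon[\frac12,1]\to T_\circ$, a point $a_p\in H$ lying over $\gamma_\bullet(\frac12)$ and $\gamma_\circ(\frac12)$, and a point $a_q\in H$ lying over $\gamma_\bullet(0)$ and $\gamma_\circ(1)$. All derivatives of positive order must match at both junctions.

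Lift both paths to $\mathfrak h$ through one lift of $a_p$, and extend to $\mathbb R$ with periodic derivative. This gives a smooth $\xi\colon\mathbb R\to\mathfrak h$, unique modulo $\Gamma$, for which $\Delta_\xi=\xi(\theta+1)-\xi(\theta)$ is constant. Record $a_q$ by $\nu=a_q-\xi(0)\in H$. Bicoloured loops are then exactly the pairs $(\xi,\nu)$ with $\nu\in\Lambda_\bullet/\Gamma$ and $\Delta_\xi\in\nu+\Lambda_\circ$.

The central extension $G=\widetilde L(T_\circ,H,T_\bullet)$ of [Sh, §3.2] consists of the triples $(\xi,\nu,z)$ with $z\in\mathbb T$. Its product is
$$(\xi,\nu,z)(\eta,\mu,w)=(\xi+\eta,\ \nu+\mu,\ zw\,c(\xi,\eta)),$$
$$c(\xi,\eta)=\epsilon(\Delta_\xi,\Delta_\eta)\exp \pi i\Big(\int_0^1\xi'\cdot\eta\,d\theta+\Delta_\xi\cdot\eta(0)\Big).\tag{1}$$
Here $\epsilon$ is a certain 2-cocycle on $M$, of which we use only the normalization $\epsilon(\lambda,0)=\epsilon(0,\lambda)=1$. Write $\xi_t(\theta)=\xi(\theta-t)$. Rotation by $t\in\mathbb R$ is the automorphism [Sh, §3.3]
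$$\alpha_t(\xi,\nu,z)=\big(\xi_t,\ \nu,\ z\,e^{\pi i(\xi(-t)-\xi(0))\cdot\Delta_\xi}\big).\tag{2}$$
Put $m_0=2|\Gamma^\vee/\Gamma|$. Every $y\in\Gamma^\vee$ satisfies $\frac12m_0y\in\Gamma$, hence $\frac12|y|^2\in\frac1{m_0}\mathbb Z$. In particular $\alpha_{m_0}=\mathrm{id}$.

Let $V$ be the space of smooth 1-periodic maps $\mathbb R\to\mathfrak h$ of mean zero. Write its elements as
$$v(\theta)=\sum_{k\ge1}\big(\hat v_ke^{-2\pi ik\theta}+\overline{\hat v_k}\,e^{2\pi ik\theta}\big),\qquad \hat v_k\in\mathfrak h\otimes\mathbb C .$$
With the $\hat v_k$ as complex coordinates, $V$ is a pre-Hilbert space:
$$\langle u,v\rangle=4\pi^2\sum_{k\geq 1}k\,\hat u_k\cdot\overline{\hat v_k},\qquad \operatorname{Im}\langle u,v\rangle=\pi\int_0^1u'\cdot v\,d\theta.\tag{3}$$
The rotation $v\mapsto v_t$ multiplies $\hat v_k$ by $e^{2\pi ikt}$.

The homomorphism $\Delta\colon G\to M$, $(\xi,\nu,z)\mapsto\Delta_\xi$, has kernel
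$$N=\{(x+v,\nu,z): x\in H,\ v\in V,\ \nu\in F,\ z\in\mathbb T\}.$$
The topology of $G$ is the one in which $N$ is open and has the product topology.

### The representations

Until Section 4, a *representation* $Q$ of $G$ is unitary and strongly continuous, and satisfies $Q(0,0,z)=z$. It has *positive energy* if, for some integer $m\ge1$, there is a continuous unitary representation $R$ of $\mathbb R/m\mathbb Z$ such that:

- $R_tQ(g)R_{-t}=Q(\alpha_tg)$ for all $t$ and $g$;
- the space of vectors of *energy* $a$, meaning $R_t\psi=e^{2\pi iat}\psi$ for all $t$, is finite-dimensional for every $a$ and zero for $a<0$.

The sign in the exponent is discussed at the end of Section 3.

Let $\mathcal F$ be the symmetric Fock space of $V$. For $\chi\in\widehat F$ and $l\in\Gamma^\vee$, the Weyl representation of $N$ on $\mathcal F$ is
$$W_{\chi,l}(x+v,\nu,z)\,\mathbf e(u)=z\,\chi(\nu)\,e^{2\pi i\,l\cdot x}\,e^{-\|v\|^2/2-\langle u,v\rangle}\,\mathbf e(u+v).\tag{4}$$
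On exponential vectors this formula preserves inner products, respects the product (1) by (3), and is continuous in the group element. So it defines a continuous unitary representation of $N$.

Let $U_{\chi,l}=\operatorname{Ind}_N^GW_{\chi,l}$. By definition its Hilbert space contains $\mathcal F$, on which $N$ acts by $W_{\chi,l}$, and is the orthogonal sum of the translates $U_{\chi,l}(g)\mathcal F$ over $gN\in G/N$.

**Theorem 1 (Shah).** *Each $U_{\chi,l}$ is irreducible and has positive energy. Every irreducible positive energy representation of $G$ is unitarily isomorphic to some $U_{\chi,l}$. Moreover $U_{\chi,l}\cong U_{\chi',l'}$ if and only if $\chi=\chi'$ and $l-l'\in M$. The isomorphism classes are therefore labelled by the finite set $\widehat F\times\Gamma^\vee/M$.*

## 3. The proof

### Weights and vacua

The elements $(x,\nu,1)$ with $x\in H$ and $\nu\in F$ form a compact abelian subgroup $K\cong H\times F$, which the rotations fix pointwise. In a representation $Q$, a vector has *weight* $(\chi,l)$ if $K$ acts on it by $\chi(\nu)e^{2\pi i\,l\cdot x}$. The *weights of $Q$* are those of its nonzero weight vectors. Every nonzero representation has a weight.

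For a constant path $x$, formula (1) gives $c(x,\xi)=1$ and $c(\xi,x)=e^{2\pi i\Delta_\xi\cdot x}$. Hence
$$Q(g)\text{ maps vectors of weight }(\chi,l)\text{ to vectors of weight }(\chi,l-\Delta(g)).\tag{5}$$

Suppose $Q$ has positive energy. Then $R$ preserves each weight space, and all energies lie in $\frac1m\mathbb Z_{\ge0}$. So each nonzero weight space contains a unit vector of the least energy occurring *in that weight space*. We call such a vector a *vacuum*.

### The key identity

Define $\varphi_{\chi,l}\colon G\to\mathbb C$ to be zero outside $N$, and on $N$ put
$$\varphi_{\chi,l}(x+v,\nu,z)=z\,\chi(\nu)\,e^{2\pi i\,l\cdot x}\,e^{-\|v\|^2/2}.$$

**Lemma 2.** *Let $\Omega$ be a vacuum of weight $(\chi,l)$ in a positive energy representation $Q$. For every bounded operator $A$ commuting with $Q(G)$ and every $g\in G$,*
$$\langle A\,Q(g)\Omega,\Omega\rangle=\varphi_{\chi,l}(g)\,\langle A\Omega,\Omega\rangle .$$

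*Proof.* If $g\notin N$, then $AQ(g)\Omega$ and $\Omega$ lie in different weight spaces by (5), so both sides vanish. The groups $K$ and $\mathbb T$ act on the weight space of $\Omega$ by the required scalars. Writing $Q(v)$ for $Q(v,0,1)$, it remains to show that
$$\Phi(v)=e^{\|v\|^2/2}\,\langle A\,Q(v)\Omega,\Omega\rangle$$
is constant on $V$.

Multiply $R$ by a character so that $R_t\Omega=\Omega$. The energies in the weight space of $\Omega$ are still nonnegative. That space contains $Q(v)\Omega$ for every $v\in V$, and $Q(v_t)\Omega=R_tQ(v)\Omega$.

Let $\mathcal P$ be the Banach algebra of functions $\sum_{j\ge0}b_je^{2\pi ijt/m}$ with $\sum|b_j|<\infty$. Fix $v\in V$. By (3), the function $s(t)=\langle v_t,v\rangle$ lies in $\mathcal P$, hence so does $e^{-s}$. So does $\langle R_tQ(v)\Omega,\psi\rangle$ for every vector $\psi$: expand both vectors in energy eigenspaces and apply Cauchy–Schwarz.

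Put $f(t)=\Phi(v_t-v)$. By (1) and (3),
$$Q(v_t-v)=e^{-i\operatorname{Im}s(t)}\,Q(-v)Q(v_t),\qquad \tfrac12\|v_t-v\|^2=\|v\|^2-\operatorname{Re}s(t).$$
Therefore
$$f(t)=e^{\|v\|^2-s(t)}\,\big\langle R_tQ(v)\Omega,\ Q(v)A^*\Omega\big\rangle ,$$
and so $f\in\mathcal P$.

Since $A$ commutes with $Q(G)$, we have $(AQ(w))^*=A^*Q(-w)$ for all $w\in V$. Thus $\bar f$ is obtained from $f$ by replacing $(v,A)$ with $(-v,A^*)$, and so $\bar f\in\mathcal P$ too. Hence $f$ has neither negative nor positive frequencies, and is constant:
$$\Phi(v_t-v)=\Phi(0)\qquad\text{for all }v\in V,\ t\in\mathbb R.\tag{6}$$

Fix an irrational $t$. The map $v\mapsto v_t-v$ multiplies $\hat v_k$ by $e^{2\pi ikt}-1\neq0$, so its range contains all trigonometric polynomials in $V$. These are dense and $\Phi$ is continuous, so $\Phi$ is constant. ∎

### The energies and weights of the induced representations

For $\lambda\in M$, choose a decomposition $\lambda=\lambda_\circ+\lambda_\bullet$ and put $g_\lambda=(\theta\lambda,\ \lambda_\bullet+\Gamma,\ 1)$, where $\theta\lambda$ denotes the linear path. Since $\Delta(g_\lambda)=\lambda$, these elements represent the cosets of $N$. They commute with every $(v,0,1)$, because $c(\theta\lambda,v)=e^{\pi i\lambda\cdot v(0)}=c(v,\theta\lambda)$. By (2),
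$$\alpha_tg_\lambda=\big(-t\lambda,\ 0,\ e^{-\pi it|\lambda|^2}\big)\,g_\lambda.\tag{7}$$
For a vector $\psi$ of weight $(\chi,l)$ in any representation $Q$, (5) and (7) give
$$Q(\alpha_tg_\lambda)\psi=e^{\pi it(|l-\lambda|^2-|l|^2)}\,Q(g_\lambda)\psi.\tag{8}$$

**Lemma 3.** *$U=U_{\chi,l}$ is a positive energy representation. Its weights are the pairs $(\chi,l-\lambda)$ with $\lambda\in M$, and $\mathbf e(0)$ is a cyclic vacuum of weight $(\chi,l)$.*

*Proof.* The Hilbert space is $\bigoplus_{\lambda\in M}U(g_\lambda)\mathcal F$. By (5) and the commutation just noted, $N$ acts on the summand $U(g_\lambda)\mathcal F$ as $W_{\chi,l-\lambda}$. This gives the weights and the continuity of $U$. By (4), $\mathbf e(0)$ generates $\mathcal F$ under $N$, so it is cyclic for $G$.

Rotations act on $\mathcal F$ by $R^0_t\mathbf e(u)=\mathbf e(u_t)$. The completion of $V$ has an orthonormal basis with $\dim\mathfrak h$ vectors of each energy $k\ge1$, and the monomials in these vectors form an orthogonal basis of $\mathcal F$. So the energies of $R^0$ are nonnegative integers of finite multiplicity, and $\mathbf e(0)$ has energy $0$.

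By (4), $R^0_tW_{\chi,l}(n)R^0_{-t}=W_{\chi,l}(\alpha_tn)$ for $n\in N$. Hence
$$R_t\,U(g)\psi=e^{\pi it|l|^2}\,U(\alpha_tg)\,R_t^0\psi\qquad(g\in G,\ \psi\in\mathcal F)$$
is well defined, and it satisfies $R_tU(g)=U(\alpha_tg)R_t$. By (8),
$$R_t\,U(g_\lambda)\psi=e^{\pi it|l-\lambda|^2}\,U(g_\lambda)\,R^0_t\psi .$$
So $R$ is a continuous unitary representation of $\mathbb R/m_0\mathbb Z$, whose energies on $U(g_\lambda)\mathcal F$ are those of $R^0$ raised by $\frac12|l-\lambda|^2$. They are nonnegative. They have finite total multiplicity because a ball contains only finitely many points of $l+M$. Finally, $\mathbf e(0)$ has least energy in its weight space $\mathcal F$. ∎

### Proof of Theorem 1

Positivity of energy is part of Lemma 3. Write $U=U_{\chi,l}$ and $\Omega_0=\mathbf e(0)$.

*Irreducibility.* Let $P$ be the orthogonal projection onto a closed $U$-invariant subspace. Then $A=P-\langle P\Omega_0,\Omega_0\rangle 1$ commutes with $U(G)$, and $\langle A\Omega_0,\Omega_0\rangle=0$. By Lemma 2, for all $g,h\in G$,
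$$\langle A\,U(g)\Omega_0,\ U(h)\Omega_0\rangle=\langle A\,U(h^{-1}g)\Omega_0,\Omega_0\rangle=0 .$$
Since $\Omega_0$ is cyclic, $A=0$. So $P$ is a scalar, hence $0$ or $1$.

*Completeness.* Let $Q$ be an irreducible positive energy representation. Let $(\chi,l)$ be *any* of its weights, and let $\Omega$ be a vacuum of that weight. Lemma 2 with $A=1$ gives
$$\langle Q(g)\Omega,\ Q(h)\Omega\rangle=\varphi_{\chi,l}(h^{-1}g)=\langle U(g)\Omega_0,\ U(h)\Omega_0\rangle .\tag{9}$$
So $U(g)\Omega_0\mapsto Q(g)\Omega$ extends to an isometric intertwiner. Its range is closed, invariant and nonzero, so it is onto. Thus $Q\cong U_{\chi,l}$.

*Isomorphisms.* The previous paragraph applies to $Q=U_{\chi',l'}$, and isomorphic representations have the same weights. So $U_{\chi',l'}\cong U_{\chi,l}$ if and only if $(\chi,l)$ is a weight of $U_{\chi',l'}$. By Lemma 3, this means $\chi=\chi'$ and $l-l'\in M$. ∎

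**Remark on a sign.** The thesis uses both signs for energy. In [Sh, §2.5.2] the character $e^{\pi it|l|^2}$ has energy $\frac12|l|^2$, as here, whereas [Sh, §A.3.2] writes $e^{-2\pi iat}$. Formulas (1), (2) and $Q(0,0,z)=z$ force our choice. Indeed, if $\mathfrak h\ne0$, applying (8) to a joint eigenvector of $K$ and $R$ shows that the frequencies of $R$ are unbounded above. With the other sign, no nonzero representation would have positive energy. Correspondingly, our complex structure on $V$ is the conjugate of the one written in [Sh, §2.5.1]. It gives the same norm, and it is the one for which the Weyl formula (4) respects the cocycle (1).

## 4. A stronger statement

Zellner [Ze, Theorem 2.12] proved that *continuous* positive energy representations of certain oscillator groups are automatically smooth. For $G$, the proof above shows that continuity itself is automatic.

**Theorem 4.** *Let $Q$ be a unitary representation of the abstract group $G$ with $Q(0,0,z)=z$, not assumed continuous. Suppose that $R_tQ(g)R_{-t}=Q(\alpha_tg)$, where $R_t=e^{2\pi itE}$ and $E$ is self-adjoint and bounded below. Then $Q$ is an orthogonal direct sum of representations $U_{\chi,l}$. In particular, $Q$ is continuous.*

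*Proof.* Since $\alpha_{m_0}=\mathrm{id}$, the unitary $R_{m_0}$ commutes with $Q(G)$. So does $E-\lfloor m_0E\rfloor/m_0$, which is a bounded Borel function of $R_{m_0}$. We may therefore replace $E$ by $\lfloor m_0E\rfloor/m_0$. After adding an integer, its spectrum lies in $\frac1{m_0}\mathbb Z_{\ge0}$.

By (7), for $\lambda\in M$ the operator
$$Q(-t\lambda,0,1)=e^{\pi it|\lambda|^2}R_t\,Q(g_\lambda)\,R_{-t}\,Q(g_\lambda)^{-1}$$
is strongly continuous in $t$. Since $M$ contains a basis of $\mathfrak h$ and $F$ is finite, $Q|_K$ is continuous. So if $Q$ is nonzero, it has a weight $(\chi,l)$ and a vacuum $\Omega$ of that weight.

The proof of Lemma 2 never used finite multiplicities, and it used continuity on $V$ only after (6). That step can be avoided by taking $t=\sqrt2$. If $j$ is the integer nearest to $k\sqrt2$, then
$$|e^{2\pi ik\sqrt2}-1|\ \ge\ 4\,|k\sqrt2-j|\ =\ \frac{4\,|2k^2-j^2|}{k\sqrt2+j}\ \ge\ \frac1k .$$
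Dividing Fourier coefficients by $e^{2\pi ik\sqrt2}-1$ therefore preserves rapid decay. So $v\mapsto v_t-v$ maps $V$ *onto* $V$, and (6) already says that $\Phi$ is constant.

Hence (9) holds, and the closed span of $Q(G)\Omega$ is a copy of $U_{\chi,l}$. It is $R$-invariant because $\Omega$ is an eigenvector of $R$. Take a maximal family of mutually orthogonal, $R$-invariant copies of representations $U_{\chi,l}$. The orthogonal complement of their sum satisfies the hypotheses of the theorem, so by maximality it is zero. ∎
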